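\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\RTPAM}{RTPAM}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Greedy}{\textsc{Greedy}}

\title{A Short Analysis of Greedy Matching in the\\ Random Type Poisson Arrival Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borodin, Karavasilis and Pankratov determined the limiting fraction of offline nodes that the greedy algorithm matches in their Random Type Poisson Arrival Model with constant density $c$. The limit is given by a differential equation, and their proof goes through Wormald's theorem. We give a direct proof from first principles. The more nodes the algorithm has matched, the fewer it expects to match next. Because of this, the mean squared distance between the size of the matching and the solution of the equation grows by at most $2c^2+5$ per round, and the theorem follows by summing over the rounds. No concentration inequality, truncation or Gronwall estimate is needed. We also give short proofs for the regimes $c=o(1)$ and $c=\omega(1)$, and we replace the numerically obtained lower bound $0.715$ on the approximation ratio by $3/4$, with a proof that can be checked by hand.
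\end{abstract}

\section{Introduction}
\label{sec:intro}

In online bipartite matching, the nodes on one side of a graph arrive one by one, and each must be matched on arrival or not at all. Karp, Vazirani and Vazirani~\cite{KVV} showed that $1-1/e$ is the best ratio achievable against an adversary. Random inputs allow better guarantees. Two well-studied examples are the known i.i.d.\ model of Feldman et al.~\cite{FMMM} and the Erd\H{o}s--R\'enyi model, in which Mastin and Jaillet~\cite{MJ} found the asymptotic size of the greedy matching and obtained a ratio of at least $0.837$.

Borodin, Karavasilis and Pankratov~\cite{BKP} proposed the Random Type Poisson Arrival Model to describe inputs that come in bursts. Each of $n$ random neighborhoods, of expected size $c$, is presented a Poisson number of times in a row. Their main theorem says that, for constant $c$, the algorithm \Greedy{} matches an asymptotic fraction $g_c(1)$ of the offline nodes, where
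\begin{equation}
\label{eq:ode}
g_c'(t)=h\bigl(c(1-g_c(t))\bigr),\qquad g_c(0)=0,
\end{equation}
and $h(x)$ is the expected minimum of independent Poisson variables with means $x$ and $1$. Their proof writes $h$ in terms of Bessel and Marcum functions and differentiates this expression to obtain a Lipschitz bound. It compares binomial and Poisson sums by a theorem of Simons and Johnson~\cite{SJ}, and then invokes Wormald's differential equation theorem~\cite{Wormald}. Wormald's method is also the tool used in~\cite{MJ}, and in the study of configuration models by Noiry, Sentenac and Perchet~\cite{NSP}.

Short proofs of general theorems of this kind are available. Warnke~\cite{Warnke} combines the Azuma--Hoeffding and Gronwall inequalities, and adds a truncation step for large increments such as those that occur here. Montanari et al.~\cite{MMMP} prove a scalar version for bounded increments from the inequalities of Doob and Gronwall. Armbruster~\cite{Armbruster} obtains mean-square convergence in continuous time without martingales. He assumes bounded second derivatives, closes a system of equations for two moments by Taylor's theorem, and applies Gronwall's inequality.

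We show that the theorem of~\cite{BKP} needs none of these steps. They serve to control errors that may be amplified over time, whereas for \Greedy{} errors are not amplified, because $h$ is monotone. Expanding one square gives
\[
\E\bigl[(Y_n-n\,g_c(1))^2\bigr]\le(2c^2+5)\,n
\]
for the size $Y_n$ of the greedy matching and every $n\ge c$. The complete argument consists of Lemmas~\ref{lem:approx} and~\ref{lem:mono} and the proof of Theorem~\ref{thm:main}. We also derive the closed form of $h$ in a few lines, so that the theorem is recovered exactly as stated in~\cite{BKP}. Finally, we reprove the results of~\cite{BKP} for $c=o(1)$ and $c=\omega(1)$ and show that the approximation ratio is always at least $3/4$. The bound $0.715$ in~\cite{BKP} rests on a theorem of Bollob\'as and Brightwell~\cite{BB} and on a numerical minimization, and we use neither.

The devices we use are classical. Discarding the cross term of a squared error by monotonicity is the idea behind the convergence proof of Robbins and Monro~\cite{RM}. For fluid limits, the closest work we know is that of Gast and Gaujal~\cite{GG}, whose error bounds use a one-sided Lipschitz condition, of which monotonicity is a special case. Coupling Bernoulli and Poisson variables term by term goes back to Hodges and Le Cam~\cite{HL}. What we add is the observation that these two devices are enough for the whole theorem. We prove everything we use.

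\emph{Organization.} Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:greedy} treats the three regimes of $c$ and then combines them. The proof of the main theorem is in Section~\ref{sec:constant} and does not depend on the other regimes. Section~\ref{sec:conclusion} discusses the scope of the argument. Appendix~\ref{sec:appendix} contains two inequalities that the main theorem does not use.

\section{Preliminaries}
\label{sec:prelim}

Let $0<c\le n$, and put $p=c/n$ and $\alpha=1-1/e$. We write $\Poi$, $\Bin$ and $\Ber$ for the Poisson, binomial and Bernoulli laws, and also for independent random variables with these laws. The indicator of an event $E$ is $\I(E)$.

The model $\RTPAM(n,c)$ of~\cite{BKP} has $n$ offline nodes and proceeds in rounds $i=0,\dots,n-1$. In round $i$ a \emph{type} is drawn, which is a set containing each offline node with probability $p$. Then $Z_i\sim\Poi(1)$ online nodes arrive, all having this set as their neighborhood. All these choices are independent. \Greedy{} matches an arriving node to its first unmatched neighbor in a fixed order, if there is one.

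Let $Y_i$ be the size of the greedy matching after $i$ rounds, and let $X_i$ be the number of offline nodes in the type of round $i$ that are unmatched when this round starts. Then $Y_0=0$ and
\begin{equation}
\label{eq:chain}
Y_{i+1}-Y_i=\min(X_i,Z_i).
\end{equation}
Conditionally on the earlier rounds, $X_i\sim\Bin(n-Y_i,p)$ and $Z_i\sim\Poi(1)$ are independent.

\begin{definition}
Let $\OPT$ be the size of a maximum matching in the resulting graph. The \emph{fraction of matched offline nodes} and the \emph{asymptotic approximation ratio} are
\[
\mu(\Greedy,\RTPAM(n,c))=\liminf_{n\to\infty}\frac{\E Y_n}{n},\qquad
\rho(\Greedy,\RTPAM(n,c))=\liminf_{n\to\infty}\frac{\E Y_n}{\E\OPT}.
\]
\end{definition}

We bound $\OPT$ by the number of non-isolated offline nodes, as Mastin and Jaillet~\cite{MJ} do in their model. A given offline node acquires a neighbor in round $i$ with probability $p\Pr(Z_i\ge1)=\alpha p$, independently over the rounds. Hence
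\begin{equation}
\label{eq:opt}
\E\OPT\le n\bigl(1-(1-\alpha p)^n\bigr)\le\alpha cn.
\end{equation}

\section{Greedy in the Random Type Poisson Arrival Model}
\label{sec:greedy}

\subsection{The Regime of $c=o(1)$}

When $c$ is small, few offline nodes are ever matched, so every round looks almost like the first.

\begin{theorem}[\cite{BKP}]
\label{thm:small}
If $c=o(1)$, then $\rho(\Greedy,\RTPAM(n,c))=1$.
\end{theorem}

\begin{proof}
Let $c<1$. Round $i$ produces a match if $Z_i\ge1$ and $X_i=1$. Since $(1-p)^n\ge1-c$,
\[
\E(Y_{i+1}-Y_i\mid Y_i)\ge\alpha(n-Y_i)\,p\,(1-p)^{n-Y_i-1}\ge\alpha p(1-c)(n-Y_i).
\]
By~\eqref{eq:opt}, $\E Y_i\le\E\OPT\le cn$. Summing over the rounds gives $\E Y_n\ge(1-c)^2\alpha cn\ge(1-c)^2\,\E\OPT$.
\end{proof}

\subsection{The Regime of Constant $c$}
\label{sec:constant}

For $x\ge0$, define
\[
h(x)=\E\min(\Poi(x),\Poi(1)).
\]

\textit{High level idea.} We compare $Y_i$ with $y_i=ng_c(i/n)$. Up to small errors, the expected step of the first sequence and the step of the second are values of one nonincreasing function, taken at $Y_i$ and at $y_i$. Whichever sequence is ahead therefore moves more slowly. So the mean of $(Y_i-y_i)^2$ can grow only through these small errors and the variance of a single step.

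We first record the closed form in which $h$ appears in~\cite{BKP}, where it is credited to an answer on Stats StackExchange. It is needed only to match the statement given there.

\begin{definition}
The modified Bessel functions $I_k$, for integers $k\ge0$, and the Marcum function $Q_1$ are
\[
I_k(x)=\sum_{j\ge0}\frac{(x/2)^{2j+k}}{j!\,(j+k)!},\qquad
Q_1(a,b)=e^{-(a^2+b^2)/2}\sum_{k\ge0}(a/b)^kI_k(ab).
\]
\end{definition}

\begin{lemma}
\label{lem:closed}
For $x>0$,
\[
h(x)=x+(1-x)\,Q_1(\sqrt{2x},\sqrt2)-e^{-1-x}\bigl(I_0(2\sqrt x)+\sqrt x\,I_1(2\sqrt x)\bigr).
\]
\end{lemma}

\begin{proof}
Let $N\sim\Poi(x)$ and $Z\sim\Poi(1)$ be independent. Summing over the value of $Z$ gives $\pi_k:=\Pr(N-Z=k)=e^{-1-x}x^{k/2}I_k(2\sqrt x)$ for $k\ge0$. Thus $Q:=\Pr(N\ge Z)=Q_1(\sqrt{2x},\sqrt2)$. Shifting the index in the Poisson series gives the familiar identity $\E[N\psi(N)]=x\,\E\psi(N+1)$ for bounded $\psi$, and likewise for $Z$. Therefore
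\begin{align*}
h(x)&=\E[N\,\I(N\le Z)]+\E[Z\,\I(Z<N)]\\
&=x\Pr(N+1\le Z)+\Pr(Z+1<N)=x(1-Q)+Q-\pi_0-\pi_1.\qedhere
\end{align*}
\end{proof}

The next lemma says that $h$ gives the expected gain in a round, up to a small error.

\begin{lemma}
\label{lem:approx}
For $0\le i<n$,
\[
\bigl|\E(Y_{i+1}-Y_i\mid Y_i)-h\bigl(c(1-Y_i/n)\bigr)\bigr|\le c^2/n.
\]
\end{lemma}

\begin{proof}
Let $P\sim\Poi(p)$ and $J=\I(P\ge1)$. Since $\E J=1-e^{-p}\le p$, we can choose $B\sim\Ber(p)$ with $B\ge J$. As $P\ge J$ too,
\[
\E|B-P|\le\E(B-J)+\E(P-J)=2(p-1+e^{-p})\le p^2.
\]
Adding $m=n-Y_i$ independent copies couples $\Bin(m,p)$ and $\Poi(mp)$ at expected distance at most $mp^2\le c^2/n$. Taking the minimum of each with the same independent $Z_i$ cannot increase the distance. Now use~\eqref{eq:chain}.
\end{proof}

\begin{lemma}
\label{lem:mono}
The function $h$ is nondecreasing and takes values in $[0,1]$. Equation~\eqref{eq:ode} has a unique solution $g_c$ on $[0,1]$. It takes values in $[0,1)$ and is determined by
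\begin{equation}
\label{eq:integral}
\int_0^{g_c(t)}\frac{dx}{h(c(1-x))}=t.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le h\le\E\Poi(1)=1$. Writing $\Poi(x+s)$ as $\Poi(x)+\Poi(s)$ gives $0\le h(x+s)-h(x)\le s$ for $s\ge0$. So $h$ is nondecreasing and continuous, and $0<h(x)\le x$ for $x>0$. It follows that $T(y)=\int_0^y dx/h(c(1-x))$ is an increasing bijection from $[0,1)$ to $[0,\infty)$. While $g_c<1$, equation~\eqref{eq:ode} is equivalent to $T(g_c(t))=t$. Thus the solution is $T^{-1}$, which never reaches $1$.
\end{proof}

We can now prove the main theorem of~\cite{BKP} (Theorem~3.5 in the arXiv version), with an explicit error bound.

\begin{theorem}
\label{thm:main}
For all $0<c\le n$ and $0\le i\le n$,
\begin{equation}
\label{eq:main}
\E\bigl[(Y_i-n\,g_c(i/n))^2\bigr]\le(2c^2+5)\,i.
\end{equation}
In particular, for every constant $c>0$ we have $\E Y_n/n\to g_c(1)$, and so
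\[
\mu(\Greedy,\RTPAM(n,c))=g_c(1).
\]
\end{theorem}

\begin{proof}
Put $y_i=ng_c(i/n)$ and $D_i=Y_i-y_i$, so that $D_0=0$ and $|D_i|\le n$. The function $f(y)=h(c(1-y/n))$ is nonincreasing on $[0,n]$ and takes values in $[0,1]$.

Fix $i<n$. By the mean value theorem and~\eqref{eq:ode}, $y_{i+1}-y_i=f(z)$ for some nonrandom $z\in[y_i,y_{i+1}]$. In particular $0\le z-y_i\le1$. With $\Delta=Y_{i+1}-Y_i$ we have $D_{i+1}=D_i+\Delta-f(z)$. Squaring,
\[
\E(D_{i+1}^2\mid Y_i)-D_i^2
=2D_i\bigl(\E(\Delta\mid Y_i)-f(Y_i)\bigr)
+2D_i\bigl(f(Y_i)-f(z)\bigr)
+\E\bigl((\Delta-f(z))^2\mid Y_i\bigr).
\]
The first term on the right is at most $2c^2$, by Lemma~\ref{lem:approx}. The second is at most $2$, because $f$ is nonincreasing:
\[
D_i\bigl(f(Y_i)-f(z)\bigr)
=\underbrace{(Y_i-z)\bigl(f(Y_i)-f(z)\bigr)}_{\le\,0}
+\underbrace{(z-y_i)\bigl(f(Y_i)-f(z)\bigr)}_{\le\,1}.
\]
The third is at most $\E Z_i^2+1=3$, because $0\le\Delta\le Z_i$ and $0\le f(z)\le1$. Hence $\E D_{i+1}^2\le\E D_i^2+2c^2+5$, which proves~\eqref{eq:main}. Finally,
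\[
|\E Y_n/n-g_c(1)|\le\sqrt{\E D_n^2}\,/n\le\sqrt{(2c^2+5)/n}.\qedhere
\]
\end{proof}

For the remaining results we need an explicit lower bound on this limit.

\begin{theorem}
\label{thm:explicit}
For $c>0$ and $b=\alpha c$,
\[
g_c(1)\ge1-\frac{\log(2-e^{-b})}{b}.
\]
\end{theorem}

\begin{proof}
Let $\gamma=g_c(1)$. Lemma~\ref{lem:hlower} shows that $h(x)\ge1-e^{-\alpha x}$. So~\eqref{eq:integral} gives
\[
1\le\int_0^\gamma\frac{dx}{1-e^{-b(1-x)}}=\frac1b\log\frac{e^b-1}{e^{b(1-\gamma)}-1},
\]
which rearranges to $e^{b(1-\gamma)}\le2-e^{-b}$.
\end{proof}

\subsection{The Regime of $c=\omega(1)$}

This regime reduces to the previous one, because a larger density can only help \Greedy.

\begin{lemma}
\label{lem:density}
For each $n$, the expectation $\E Y_n$ is nondecreasing in $c$.
\end{lemma}

\begin{proof}
Let $\xi_{ij}$ be independent and uniform on $[0,1]$, and independent of the $Z_i$. By~\eqref{eq:chain}, the sequence $n-Y_i$ has the same law as the sequence given by $U_0=n$ and
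\[
U_{i+1}=\max\bigl(\,|\{1\le j\le U_i:\xi_{ij}>p\}|,\ U_i-Z_i\bigr).
\]
The right side is nondecreasing in $U_i$ and nonincreasing in $p$. By induction, $U_n$ is nonincreasing in $p$.
\end{proof}

\begin{theorem}[\cite{BKP}]
\label{thm:large}
If $c=\omega(1)$, then $\rho(\Greedy,\RTPAM(n,c))=1$.
\end{theorem}

\begin{proof}
For every constant $C>0$, Lemma~\ref{lem:density} and Theorems~\ref{thm:main} and~\ref{thm:explicit} give
\[
\liminf_{n\to\infty}\E Y_n/n\ge g_C(1)\ge1-\frac{\log2}{\alpha C}.
\]
Let $C\to\infty$ and use $Y_n\le\OPT\le n$.
\end{proof}

\subsection{Combining the Regimes}

The authors of~\cite{BKP} conjectured that their upper bound on $\OPT$ could be improved. Using~\eqref{eq:opt} in its place raises their ratio of $0.715$ to $3/4$.

\begin{corollary}
For every sequence $c=c(n)\in(0,n]$,
\[
\rho(\Greedy,\RTPAM(n,c))\ge3/4.
\]
\end{corollary}

\begin{proof}
Pass to a subsequence along which $\E Y_n/\E\OPT$ tends to $\rho$ and $c(n)$ tends to some $c_0\in[0,\infty]$. If $c_0$ is $0$ or $\infty$, the proofs of Theorems~\ref{thm:small} and~\ref{thm:large} give $\rho=1$.

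Otherwise put $b=\alpha c_0$ and $q=1-e^{-b}$. By~\eqref{eq:opt}, $\limsup\E\OPT/n\le q$ along the subsequence. Apply Lemma~\ref{lem:density} and Theorems~\ref{thm:main} and~\ref{thm:explicit} with a constant $C<c_0$, and let $C$ increase to $c_0$. This gives $\liminf\E Y_n/n\ge1-\log(1+q)/b$. Since $b=-\log(1-q)$,
\[
\rho\ge\frac{b-\log(1+q)}{qb}=\frac{-\log(1-q^2)}{-q\log(1-q)}=\frac{A(q^2)}{A(q)},
\qquad\text{where}\quad A(q)=\sum_{k\ge0}\frac{q^k}{k+1}.
\]
By Lemma~\ref{lem:series}, the last ratio is at least $3/4$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The limit theorem for \Greedy{} in the Random Type Poisson Arrival Model follows from a coupling and a one-step bound on a mean squared error. The proof of Theorem~\ref{thm:main} uses little about the burst lengths: only that they are independent and identically distributed, with $\E Z_i=1$ and $\E Z_i^2\le2$. In particular it applies when $Z_i=1$ in every round. Then $h(x)=1-e^{-x}$, and~\eqref{eq:integral} gives the formula $1-\log(2-e^{-c})/c$ of Mastin and Jaillet~\cite{MJ}.

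A second moment bound yields only polynomial tail estimates, so the martingale approach is still preferable when very small failure probabilities are required. Our argument also relies on $Y_i$ being a Markov chain. It therefore does not cover the variant, raised in~\cite{BKP}, in which the online nodes arrive in a random order. The constant $3/4$ was chosen for its short proof, and we do not determine the exact worst ratio over $c$.

\appendix

\section{Two Elementary Inequalities}
\label{sec:appendix}

The first inequality was used for the explicit bound in Theorem~\ref{thm:explicit}.

\begin{lemma}
\label{lem:hlower}
For $x\ge0$ we have $h(x)\ge1-e^{-\alpha x}$.
\end{lemma}

\begin{proof}
For $Z\sim\Poi(1)$ and an integer $k\ge0$, let
\[
r_k=1-\E\min(k,Z)=\E\max(Z-k,0)=\frac1e\sum_{j\ge1}\frac{j}{(k+j)!}.
\]
Then $r_0=1$ and $r_1=1-\Pr(Z\ge1)=1/e$. For $k\ge1$, passing from $k$ to $k+1$ divides the $j$th term by $k+j+1\ge3>e$. So $r_k\le e^{-k}$ for all $k$. Averaging over $k\sim\Poi(x)$ gives $1-h(x)\le\E e^{-\Poi(x)}=e^{-\alpha x}$.
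\end{proof}

The second gives the constant $3/4$.

\begin{lemma}
\label{lem:series}
For $0\le q<1$, the series $A(q)=\sum_{k\ge0}q^k/(k+1)$ satisfies $A(q)\le\frac43A(q^2)$.
\end{lemma}

\begin{proof}
Bound the odd powers in $A(q)$ by the inequality of arithmetic and geometric means:
\[
q\le\tfrac23+\tfrac38q^2,\qquad q^{2j+1}\le\tfrac12\bigl(q^{2j}+q^{2j+2}\bigr)\quad(j\ge1).
\]
This gives $A(q)\le\sum_{j\ge0}a_jq^{2j}$, where $a_0=\frac43$, $a_1=\frac13+\frac3{16}+\frac18=\frac{31}{48}<\frac23$, and for $j\ge2$,
\[
a_j=\frac1{2j+1}+\frac1{4j}+\frac1{4j+4}\le\frac1{j+1}\Bigl(\frac35+\frac38+\frac14\Bigr)=\frac{49}{40(j+1)}.
\]
In every case $a_j\le\frac4{3(j+1)}$, which is the coefficient of $q^{2j}$ in $\frac43A(q^2)$.
\end{proof}

\end{document}
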